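# Rigid conjugates of powers in circular groups and the dual four-strand braid group: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calvez, Garnier, González-Meneses and Wiest studied the number of rigid conjugates of $x^n$ for a rigid element $x$ of a Garside group. They proved that it is constant in $n$ in the circular groups, and periodic with period at most $\operatorname{lcm}(1,\dots,27)$ in the dual four-strand braid group. We give a short proof of both results from the definition of the normal form. It also shows that in the second case the possible periods are exactly $1$, $2$ and $3$.

## 1. Introduction

For a rigid element $x$ of a Garside group, let $SC(x)$ be the set of its rigid conjugates. This is its set of sliding circuits [6]. If $y$ has a rigid positive power, let $r(y)$ be the least exponent of such a power. Write $G(m,\ell)$ for the circular groups and $\mathcal B_4^*$ for the four-strand braid group with its dual Garside structure. The definitions are recalled below.

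**Theorem 1.** *Let $x\in G$ be rigid, and let $y$ be any conjugate of $x$ that has a rigid power.*

**(a)** *If $G=G(m,\ell)$, then $|SC(x^n)|$ is independent of $n\ge1$, and $r(y)\le m/\gcd(m,\ell)$. This bound is optimal for $\ell\ge2$.*

**(b)** *If $G=\mathcal B_4^*$, there is $d\in\{1,2,3\}$, depending on $x$, such that*
$$|SC(x^n)|=|SC(x^{\gcd(n,d)})|\qquad\text{for all }n\ge1.$$
*Each of $1,2,3$ occurs as a least period. Moreover $r(y)\le4$, and this bound is optimal.*

**Previous results.** The best previous result I know is the main theorem of Calvez, Garnier, González-Meneses and Wiest [3, Theorem 1.11]. It consists of (a) and the statement that in $\mathcal B_4^*$ the sequence is periodic with period at most $\operatorname{lcm}(1,\dots,27)$. The periods $1,2,3$ are observed there by computer and announced without proof [3, Remark 1.12].

The proof in [3] treats circular groups by analysing normal forms of products. For $\mathcal B_4^*$ it splits into cases and uses:

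- the structure of ultra summit sets [1] and transport [5];
- the analysis of conjugacy graphs in [4];
- uniqueness of roots of braids up to conjugacy [8];
- a general periodicity theorem [3, Theorem 1.10].

**What is new.** The proof below assumes none of these results. It has two ingredients. First, bi-infinite normal forms are the solutions of one lattice equation, $Sw\wedge Tw=w$, and all the general theory we need follows from it in a few lines. Second, in $\mathcal B_4^*$ a solution has at most three neighbours, and they carry an invariant cyclic order. This replaces the case analysis and gives the exact periods. It also gives the bound on $r(y)$ in (b), which proves [3, Conjecture 1.7] for $\mathcal B_4^*$.

Sections 3–5 contain the proof. Section 6 gives examples of periods $2$ and $3$. Section 7, which is not needed for Theorem 1, reproves the general periodicity theorem of [3].

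**Credit.** The picture of parallel axes is in [3]. The map $F$ below is a form of Gebhardt's transport [5], which Zheng [9] expresses as a meet. Lemmas 1(ii) and 2 are versions of the convexity theorem of [5] and of the connectivity by black and grey arrows of [1]. The use of weights and the count of neighbours in $\mathcal B_4^*$ appear in [3, 4].

## 2. Conventions

For the standard facts recalled here, see [1, §1.1]. A Garside group $G$ has a lattice order $\le$, the prefix order. It is invariant under left multiplication, and under right multiplication by powers of the Garside element $\Delta$. Every element lies between two powers of $\Delta$. Put $\tau(g)=\Delta^{-1}g\Delta$ and $\partial g=g^{-1}\Delta$.

The finitely many $s$ with $1\le s\le\Delta$ are *simple*, and those other than $1,\Delta$ are *proper*. The map $\partial$ permutes the proper simple elements. We write $s\mid t$ if $\partial s\wedge t=1$. Every $g\in G$ is uniquely a product
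$$g=s_1\cdots s_k\Delta^p,\qquad s_i\text{ proper simple},\quad s_i\mid s_{i+1}.$$
This is the usual left normal form with $\Delta^p$ moved to the right. We call $(k,p)$ the *type* of $g$. Here $p=\inf g$ is the largest integer with $\Delta^p\le g$, and $p+k=\sup g$ is the least integer with $g\le\Delta^{p+k}$.

The element $g$ is *rigid* if $k=0$ or $s_k\mid\tau^{-p}(s_1)$. In the second case, extend the factors to all $i\in\mathbb Z$ by $s_{i+k}=\tau^{-p}(s_i)$. Then $s_i\mid s_{i+1}$ for all $i$, and $g^n$ has normal form $s_1\cdots s_{nk}\Delta^{np}$. We use three elementary properties.

- **(R1)** If $g$ is rigid of type $(k,p)$ and $n\ge1$, then $g^n$ is rigid of type $(nk,np)$. Distinct rigid elements have distinct $n$th powers. Both claims are read off from the normal form above.
- **(R2)** Conjugate rigid elements have the same type. Indeed, the infima and suprema of their $n$th powers are linear in $n$, while conjugation by a fixed element changes $\inf$ and $\sup$ by a bounded amount.
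- **(R3)** If $g$ is rigid, so is $g^{-1}$. Its factors are $\partial s_k,\dots,\partial s_1$, up to powers of $\tau$. This is the usual formula for the normal form of an inverse.

**Powers of $\Delta$.** By (R2), $SC(\Delta^q)=\{\Delta^q\}$. So if $x=\Delta^p$, the sequence $|SC(x^n)|$ is constant. If $\tau$ has order $e$, then $\Delta^e$ is central, so every conjugate $y$ of $\Delta^p$ satisfies $y^e=\Delta^{pe}$ and $r(y)\le e$. Also $(a^{-1}\Delta a)^n$ is rigid exactly when it equals $\Delta^n$. Hence $r(a^{-1}\Delta a)$ is the size of the $\tau$-orbit of $a$.

## 3. Lines

Order the sequences $w=(w_i)_{i\in\mathbb Z}$ in $G$ termwise, so that meets are also termwise. The *letters* of $w$ are $s_i=w_{i-1}^{-1}w_i$. Define two commuting lattice automorphisms by
$$(Sw)_i=w_{i+1}=w_i\,s_{i+1},\qquad (Tw)_i=w_{i-1}\Delta=w_i\,\partial s_i .$$
Call $w$ *normal* if
$$Sw\wedge Tw=w. \tag{1}$$
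This says exactly that the letters are simple and $s_i\mid s_{i+1}$ for all $i$. A *line* is a normal sequence whose letters are proper.

Say that $g$ *translates $w$ by $(k,p)$* if $gw_i=w_{i+k}\Delta^p$ for all $i$. Two sequences are equal when they have the same zeroth term and the same letters. So for $k>0$ the condition is equivalent to
$$w_0^{-1}gw_0=s_1\cdots s_k\Delta^p\quad\text{and}\quad s_{i+k}=\tau^{-p}(s_i)\ \text{ for all }i. \tag{2}$$
The definition of rigidity and the uniqueness of normal forms now give:

**(A)** *For $k>0$, the element $h^{-1}gh$ is rigid of type $(k,p)$ if and only if $g$ translates by $(k,p)$ some line $w$ with $w_0=h$. This line is unique.*

Fix a rigid $x$ of type $(k,p)$ with $k>0$, and put
$$(Fw)_i=x^{-1}w_{i+k}\Delta^p .$$
This is a lattice automorphism commuting with $S$ and $T$. The equation $F^nw=w$ means that $x^n$ translates $w$ by $(nk,np)$. Let $L$ be the set of lines fixed by some positive power of $F$.

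**Lemma 1.**

(i) *For $n\ge1$, the element $h^{-1}x^nh$ is rigid if and only if $h=w_0$ for some $w\in L$ with $F^nw=w$. In particular, $F$ has a fixed point in $L$.*

(ii) *$L$ is closed under $\wedge$, $S^{\pm1}$, $T^{\pm1}$ and $F^{\pm1}$.*

(iii) *For each $i$, the map $w\mapsto w_i$ is an order embedding of $L$ in $G$.*

*Proof.* (i) A rigid conjugate of $x^n$ has type $(nk,np)$ by (R1) and (R2). Apply (A).

(ii) These operations preserve equation (1) and periodicity under $F$, because $S,T,F$ are commuting lattice automorphisms. It remains to check that a normal sequence $w$ with $F^nw=w$ has proper letters. In a normal sequence, a letter $1$ is followed only by letters $1$, and a letter $\Delta$ is preceded only by letters $\Delta$. By (2), one improper letter would force all letters to be $1$, or all to be $\Delta$. Then $x^n$ would be conjugate to a power of $\Delta$, contrary to (R2).

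(iii) Using $S$, we may take $i=0$. Any two elements of $L$ are fixed by a common power of $F$, so the map is injective by (A). If $u_0\le w_0$, then $(u\wedge w)_0=u_0$. Hence $u\wedge w=u$, that is, $u\le w$. ∎

Write $(w,w')=\{u\in L:w<u<w'\}$, and use the same notation for open intervals in $G$. By (iii), for $w\in L$ and **every** $i$, the map $u\mapsto w_i^{-1}u_i$ gives order embeddings
$$(w,Sw)\hookrightarrow(1,s_{i+1}),\qquad (w,Tw)\hookrightarrow(1,\partial s_i). \tag{3}$$

**Lemma 2.** *Let $K\subseteq L$ be nonempty, with $SK=TK=K$. Suppose that $K$ contains $(w,Sw)$ and $(w,Tw)$ for each $w\in K$. Then $K=L$.*

*Proof.* Let $u\in L$. The map $ST$ is right multiplication by $\Delta$. So by Lemma 1(iii) there are $w\in K$ and $q\ge0$ with $w\le u\le S^qT^qw$. Put
$$u^{\alpha,\beta}=u\wedge S^\alpha T^\beta w\in L.$$
Every $z\in L$ satisfies $z\le Sz$ and $z\le Tz$, by (1). Therefore
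$$u^{\alpha,\beta}\le u^{\alpha+1,\beta}\le Su^{\alpha,\beta},\qquad u^{\alpha,\beta}\le u^{\alpha,\beta+1}\le Tu^{\alpha,\beta}.$$
Since $u^{0,0}=w\in K$, induction gives $u=u^{q,q}\in K$. ∎

**Lemma 3.** *Suppose that $F^d$ is the identity on $L$, where $d\ge1$. Then $|SC(x^n)|=|SC(x^{\gcd(n,d)})|$ for all $n\ge1$, and $r(y)\le d$ for every conjugate $y$ of $x$ with a rigid power.*

*Proof.* Put $q=\gcd(n,d)$. The maps $F^n$ and $F^q$ have the same fixed points in $L$. By Lemma 1(i), a conjugate $y$ of $x$ has $y^n$ rigid if and only if $y^q$ is rigid. This bounds $r(y)$, and shows that $z\mapsto z^{n/q}$ maps $SC(x^q)$ onto $SC(x^n)$. This map is injective by (R1). ∎

It remains to bound the order of $F$ on $L$.

## 4. Circular groups

The positive monoid of $G(m,\ell)$ has generators $a_i$, $i\in\mathbb Z/m$. Its relations say that all the words $a_ia_{i+1}\cdots a_{i+\ell-1}$ are equal. Their common value is the Garside element $\Delta$; see [7].

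*Proof of Theorem 1(a).* A proper simple element is a word of length less than $\ell$, so no relation applies to it. Its positive prefixes therefore form a chain.

Suppose that $x$ is not a power of $\Delta$. By (3), the intervals $(w,Sw)$ and $(w,Tw)$ are finite chains. If $Fw=w$, then $F$ induces an order automorphism of each of them, so it fixes them pointwise. Lemma 2, applied to the fixed set of $F$ in $L$, shows that $F$ is the identity on $L$. By Lemma 3, $|SC(x^n)|$ is constant and $r(y)=1$.

Powers of $\Delta$ were treated in Section 2. We have $a_i\Delta=a_i\cdots a_{i+\ell}=\Delta a_{i+\ell}$, so the order of $\tau$ divides $m/\gcd(m,\ell)$. For $\ell\ge2$ the $a_i$ are distinct, and the $\tau$-orbit of $a_0$ has exactly that size. ∎

(For $\ell=1$ the group is $\langle\Delta\rangle$, and every element is rigid.)

## 5. The dual four-strand braid group

The dual structure [2] has six atoms. They are the four *sides* $a_j$ and the two *diagonals* $b_j=b_{j+2}$ of a square, with $j\in\mathbb Z/4$. The defining relations are
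$$a_{j-1}a_j=a_jb_j=b_ja_{j-1},\qquad a_ja_{j+2}=a_{j+2}a_j. \tag{4}$$
Here $\Delta=a_1a_2a_3$, and $\tau$ lowers all indices by one. The *weight* is the homomorphism to $\mathbb Z$ that sends each atom to $1$. The proper simple elements are the atoms and the six elements of weight $2$ in (4).

For a proper simple $s$, put $C(s)=(1,\partial s)$. This set is empty if $s$ has weight $2$. For an atom $s$, it consists of the atoms $c$ such that $sc$ occurs in (4):
$$C(a_j)=\{b_j,\ a_{j+1},\ a_{j+2}\},\qquad C(b_j)=\{a_{j-1},\ a_{j+1}\}. \tag{5}$$
For atoms $s,t$, we have $s\mid t$ exactly when $t\notin C(s)$.

Let $x$ be rigid of type $(k,p)$ with $k>0$. For $w\in L$, call the elements of $N(w)=(w,Tw)$ the *neighbours* of $w$. By (3) and (5), there are at most three.

**Lemma 4.** *If $F^n$ fixes $w\in L$ and one neighbour of $w$, then it fixes all neighbours of $w$.*

*Proof.* The map $F^n$ permutes $N(w)$, so we may assume $|N(w)|=3$. By (3) and (5), every letter $s_i$ of $w$ is a side. If $s_i=a_j$, then $s_i\mid s_{i+1}$ forces $s_{i+1}\in\{a_j,a_{j-1}\}$.

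Label the elements of $C(a_j)$ by $0,1,2\in\mathbb Z/3$, in the order shown in (5). The map $\tau\colon C(a_j)\to C(a_{j-1})$ preserves labels. For $u\in N(w)$, put $c_i=w_i^{-1}u_i$, and let $\lambda_i(u)$ be the label of $c_i$ in $C(s_i)$. Each $\lambda_i$ is a bijection $N(w)\to\mathbb Z/3$.

From $u_i\le u_{i+1}$ we get $c_i\le s_{i+1}c_{i+1}$. The atoms $c_i$ and $s_{i+1}$ are distinct, because $s_{i+1}\notin C(s_i)$. Their common multiple $s_{i+1}c_{i+1}$ has weight $2$, so
$$s_{i+1}c_{i+1}=c_i\vee s_{i+1}.$$
For $s_i=a_j$, these joins are read off from (4):
$$
\begin{array}{c|ccc}
c_i & b_j & a_{j+1} & a_{j+2}\\ \hline
c_i\vee a_j & a_j\,b_j & a_j\,a_{j+1} & a_j\,a_{j+2}\\
c_i\vee a_{j-1} & a_{j-1}\,a_j & a_{j-1}\,a_{j+1} & a_{j-1}\,b_{j-1}
\end{array}
$$
Thus $\lambda_{i+1}=\lambda_i$ if $s_{i+1}=a_j$, and $\lambda_{i+1}=\lambda_i+1$ if $s_{i+1}=a_{j-1}$. Hence $\lambda_{nk}=\lambda_0+t$ for a constant $t\in\mathbb Z/3$.

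Since $F^nw=w$, we have $s_0=\tau^{np}(s_{nk})$ and $w_0^{-1}(F^nu)_0=\tau^{np}(c_{nk})$. As $\tau$ preserves labels,
$$\lambda_0(F^nu)=\lambda_{nk}(u)=\lambda_0(u)+t.$$
If one neighbour is fixed, then $t=0$ and all are fixed. ∎

The remaining step is the familiar argument that an automorphism of a connected ribbon graph fixing a half-edge is trivial.

*Proof of Theorem 1(b).* Section 2 covers powers of $\Delta$, since $\tau$ has order $4$. It also gives $r(a_0^{-1}\Delta a_0)=4$. So let $k>0$.

By (R3), the statements for $x$ and $x^{-1}$ are equivalent, and we may assume that some factor of $x$ is an atom. Then $x$ has weight less than $2k+3p$. Comparing weights in (2), with $g$ a power of $x$, shows that every $w\in L$ has a letter that is an atom. By (3), all the intervals $(w,Sw)$ are empty.

Choose $v\in L$ with $Fv=v$. Let $d$ be the order of the permutation that $F$ induces on $N(v)$. Since $|N(v)|\le3$, we have $d\in\{1,2,3\}$. Put
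$$K=\{w\in L:\ F^d\text{ fixes }w\text{ and all its neighbours}\}.$$
Then $v\in K$ and $SK=TK=K$.

Let $w\in K$ and $u\in N(w)$. From $w<u<Tw$ we get $u<Tw<Tu$, so $Tw$ is a neighbour of $u$. The map $F^d$ fixes $u$ and $Tw$, so $u\in K$ by Lemma 4.

Lemma 2 gives $K=L$. Lemma 3 now gives the formula for $|SC(x^n)|$, and $r(y)\le d\le3$. The next section shows that all three periods occur. ∎

## 6. All three periods occur

Period $1$ occurs for $x=\Delta$. The other two examples are adapted from [3, §3]. By (5), the elements $x_2=b_1^2\Delta$ and $x_3=a_0^2\Delta^{-1}$ are rigid. The relations (4) give
$$
\begin{aligned}
x_2^2\,a_1&=b_1^2b_0^2a_3\,\Delta^2=b_1^2a_0b_0a_0\,\Delta^2=a_1\cdot\big(b_1a_1b_0a_0\,\Delta^2\big),\\
x_3^3\,b_1&=a_0^2a_3^2a_2^2b_0\,\Delta^{-3}=a_0^2a_3^2a_1a_2a_1\,\Delta^{-3}=b_1\cdot\big(a_0b_1a_3a_3a_2a_1\,\Delta^{-3}\big).
\end{aligned}
$$
By (5), the bracketed words are normal forms of rigid elements. These lie in $SC(x_2^2)$ and $SC(x_3^3)$ respectively.

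The square or cube of a rigid element of type $(2,p)$ has $s_4=\tau^{-p}(s_2)$. This fails for the first word, where $p=1$, and for the second, where $p=-1$. So the injections $SC(x_2)\to SC(x_2^2)$ and $SC(x_3)\to SC(x_3^3)$ are not onto. By the formula in Theorem 1(b), the least period is $2$ for $x_2$ and $3$ for $x_3$.

## 7. The general periodicity theorem

Statement (A) also gives a short proof of the other main result of [3].

**Theorem 2** ([3, Theorem 1.10]). *Let $G$ be a Garside group.*

**(a)** *If $y$ has a rigid power, then $y^n$ is rigid if and only if $r(y)$ divides $n$.*

**(b)** *Suppose that elements of $G$ with equal $n$th powers are conjugate, for every $n\ge1$. Let $x$ be rigid, with $|SC(x^n)|$ bounded. Then this sequence is periodic, and its least period is the least $r_*$ at which it attains its maximum.*

*Proof.* For a rigid $g$ of type $(k,p)$ with $k>0$, call the line given by (A) with $h=1$ the *axis* of $g$. It is also the axis of each positive power of $g$. Translations of a given line add under multiplication, and a translating element is determined by its pair $(k,p)$.

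(a) By (R3), we need only consider $n\ge1$. By (R1) and Euclidean division, it suffices to show that if $y^n$ and $y^q$ are rigid and $n>q\ge1$, then $y^{n-q}$ is rigid. Computing the type of $y^{nq}$ in two ways shows that $y^n$ and $y^q$ have types $n\theta$ and $q\theta$ for some $\theta\in\mathbb Q^2$.

If the first coordinate of $\theta$ is $0$, both are powers of $\Delta$, and so is $y^{n-q}$. Otherwise both have the same axis as $y^{nq}$. Then $y^{n-q}$ translates this axis by $(n-q)\theta$, so it is rigid by (A).

(b) We may assume that $x$ has type $(k,p)$ with $k>0$. Let $X_n$ be the set of axes of elements of $SC(x^n)$. Then $|X_n|=|SC(x^n)|$ and $X_n\subseteq X_{nq}$ for all $n,q\ge1$.

Suppose that $n>q$ and that $w$ is the axis of both $y\in SC(x^n)$ and $z\in SC(x^q)$. Then $g=yz^{-1}$ translates $w$ by $(n-q)(k,p)$, so it is rigid with axis $w$. Also $g^n=y^{n-q}$, since both translate $w$ by the same pair. So $g^n$ is conjugate to $(x^{n-q})^n$, and by hypothesis $g$ is conjugate to $x^{n-q}$. Thus $w\in X_{n-q}$. Euclid's algorithm now gives
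$$X_n\cap X_q=X_{\gcd(n,q)}.$$

By maximality, $X_{r_*}=X_{nr_*}\supseteq X_n$. Hence $X_n=X_{\gcd(n,r_*)}$, and $r_*$ is a period. The least period divides $r_*$, so the maximum is attained there too. It therefore equals $r_*$. ∎

## References

1. J. S. Birman, V. Gebhardt, J. González-Meneses, *Conjugacy in Garside groups II: structure of the ultra summit set*, Groups Geom. Dyn. 2 (2008), 13–61.
2. J. S. Birman, K. H. Ko, S. J. Lee, *A new approach to the word and conjugacy problems in the braid groups*, Adv. Math. 139 (1998), 322–353.
3. M. Calvez, O. Garnier, J. González-Meneses, B. Wiest, *Conjugacy invariants and rigidity in Garside groups: a uniformity phenomenon*, arXiv:2509.01361.
4. M. Calvez, B. Wiest, *A fast solution to the conjugacy problem in the 4-strand braid group*, J. Group Theory 17 (2014); arXiv:1204.6507.
5. V. Gebhardt, *A new approach to the conjugacy problem in Garside groups*, J. Algebra 292 (2005); arXiv:math/0306199.
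6. V. Gebhardt, J. González-Meneses, *The cyclic sliding operation in Garside groups*, Math. Z. 265 (2010); arXiv:0808.1430.
7. O. Garnier, *Uniqueness of roots up to conjugacy in circular and hosohedral-type Garside groups*, J. Group Theory, doi:10.1515/jgth-2023-0268.
8. J. González-Meneses, *The $n$th root of a braid is unique up to conjugacy*, Algebr. Geom. Topol. 3 (2003), 1103–1118.
9. H. Zheng, *General cycling operations in Garside groups*, arXiv:math/0605741.
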